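\documentclass[aps,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{The Pauli Form Factor of a Quark to All Orders in the Instanton Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the electromagnetic Pauli form factor of a quark without expanding in the instanton field. At first order in the instanton density we obtain an exact gauge-invariant formula for any quark mass $m$. It shows that the anomalous magnetic moment is positive, decreases with $m$, and equals $dM^2/dm^2-1$, where $M$ is the pole mass. For the constituent quark of the large-$N_c$ instanton liquid we find the complete leading term in the packing fraction in closed form, from the real photon to momenta of the order of the inverse instanton size. It contains a contribution that is absent from the calculation with the effective chromomagnetic vertex.
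\end{abstract}

\maketitle

\section{Introduction}

The Pauli form factor $F_2$ of a quark measures how strongly a photon flips the quark's chirality. It is therefore a probe of chiral symmetry breaking \cite{CLR} and an input for models of spin asymmetries \cite{OS,SIDIS}. In the instanton picture of the QCD vacuum \cite{SS,DP}, both this form factor and the constituent mass $M$ should be fixed by the instanton density $n$ and size $\rho$.

Two methods have been used to calculate it. The first combines the zero mode with the massless nonzero-mode propagator \cite{BCCL,MRS}. It keeps the whole instanton field but requires $Q^2\gg M^2$. In this way Kochelev \cite{K03} obtained a negative $F_2$, and the same vertex was studied in \cite{OS,QZ}. More recently Liu and Zahed \cite{LZ} (see also \cite{Liu}) found a different function of $Q^2$ and related it to the electric dipole form factor. All these expressions diverge logarithmically at $Q^2=0$.

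The second method is that of Zhang, Radzhabov, Kochelev and Zhang \cite{ZRKZ}, who inserted the instanton-induced chromomagnetic vertex \cite{K98} in a loop with massive quarks. They found a finite and positive magnetic moment. However, only one gluon leaves the instanton in their diagrams, and the instanton profiles are replaced by Gaussians. Both approximations affect the result already at its leading order $(M\rho)^2$.

Here we keep both the quark mass and the whole instanton field. Self-duality allows us to write $F_2$ as the square of a norm, Eq.~(\ref{main}), at first order in $n$ and for every value of $m\rho$. This settles the sign and gives the exact relation (\ref{gfactor}) for the magnetic moment. We evaluate the formula for light quarks in Eq.~(\ref{light}) and extend it to a dynamically generated mass in Eq.~(\ref{constituent}). Throughout, the instantons have independent positions and color orientations, and perturbative gluons are left out.

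\section{The contribution of the full instanton field to the quark form factor}

We work in Euclidean space with Hermitian $\gamma_\mu$, $\sigma_{\mu\nu}=\frac i2[\gamma_\mu,\gamma_\nu]$ and free propagator $(i\slashed p+m)^{-1}$. With the quark charge $e_q$ factored out, the on-shell vertex is
\begin{equation}
\Gamma_\mu=\gamma_\mu F_1(Q^2)+\frac{\sigma_{\mu\nu}q_\nu}{2M}F_2(Q^2),
\qquad q=p'-p,\qquad Q^2=q^2 .
\end{equation}
The form factor of Ref.~\cite{ZRKZ} corresponds to $e_qF_2$. Let $\tau_\mu=(-i\vec\sigma,1)$ be color matrices, and write $\hat x=x_\mu\tau_\mu$ and $\bar x=x_\mu\bar\tau_\mu$ with $\bar\tau_\mu=\tau_\mu^\dagger$. The instanton in singular gauge is
\begin{equation}
D_\mu=\partial_\mu+A_\mu,\qquad
A_\mu=\frac{\rho^2(\hat x\bar\tau_\mu-x_\mu)}{x^2Y},\qquad Y=x^2+\rho^2 .
\end{equation}
At first order in the density, a Green function is averaged by subtracting its free value, taking the $SU(2)$ trace $\tr$, integrating over the instanton position and multiplying by $n/N_c$. Here $n$ counts instantons and anti-instantons together. The packing fraction enters through
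\begin{equation}
\kappa=\frac{\pi^2n\rho^4}{N_c}.
\end{equation}

Consider first the instantons alone. Their field strength does not couple to the spin of one chirality \cite{tH,BCCL}, whose projector we call $\gamma_R$. Add a photon field $a_\mu$ with strength $f_{\mu\nu}$ and put $\mathcal D=D-ia$. From $(\slashed{\mathcal D}+m)^{-1}=(m-\slashed{\mathcal D})(m^2-\slashed{\mathcal D}^2)^{-1}$ we get
\begin{equation}
\gamma_R\frac1{\slashed{\mathcal D}+m}\gamma_R
=\frac{m}{m^2-\mathcal D^2+\frac12\sigma_{\mu\nu}f_{\mu\nu}}\,\gamma_R .
\label{RR}
\end{equation}
At $a=0$ the right side is $m\gamma_R$ times the propagator of a colored scalar. The quark and the scalar thus have the same pole mass $M$. At first order in $a$ the right side contains the vector form factor $F_V$ of the scalar and the form factor $F_S$ of its scalar density, both equal to one at tree level.

The external-leg factors of the quark commute with $\gamma_5$. Between the projectors they become a number, which is fixed by Eq.~(\ref{RR}) at $a=0$. Comparing the residues of the double pole, we find
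\begin{equation}
\gamma_R(M-i\slashed p')\Gamma_\mu(M-i\slashed p)\gamma_R
=M\left[-i(p+p')_\mu F_V+\sigma_{\mu\nu}q_\nu F_S\right]\gamma_R .
\end{equation}
The columns of $(M-i\slashed p)\gamma_R$ span both on-shell spinors, so this equation determines the whole on-shell vertex. Since $\slashed p'\gamma_\mu+\gamma_\mu\slashed p=(p+p')_\mu+i\sigma_{\mu\nu}q_\nu$, its solution is
\begin{equation}
\Gamma_\mu=\gamma_\mu F_V+\frac{\sigma_{\mu\nu}q_\nu}{M}\gamma_R\,(F_S-F_V).
\label{chiral}
\end{equation}
Anti-instantons give the opposite projector and the same scalar form factors. Adding the two species, each with density $n/2$, we obtain
\begin{equation}
F_2=F_S-F_V ,
\label{SV}
\end{equation}
where the right side is now calculated with the total density $n$. This difference vanishes at tree level. External-leg factors, and infrared logarithms that multiply the tree vertex, therefore drop out of it at order $n$.

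To calculate the difference we take imaginary momenta slightly off shell,
\begin{equation}
p=i\mu v,\qquad p'=-i\mu w,\qquad \varepsilon=m^2-\mu^2>0,\qquad Q^2=-\mu^2|v+w|^2 ,
\end{equation}
where $v$ and $w$ are real unit vectors. The continuation from real momenta is allowed because $m^2-(D+ip)^2$ has positive real part for $|\mathrm{Im}\,p|<m$. The incoming wave is $\varepsilon(m^2-D^2)^{-1}e^{ipx}=e^{ipx}\phi_v(x)$, and the outgoing one is $e^{-ip'x}\phi_w^\dagger(x)$. The $2\times2$ matrix $\phi_v=1+\chi_v$ obeys
\begin{equation}
(-D^2+2\mu\,v\cdot D)\phi_v+\varepsilon\chi_v=0,\qquad \chi_v(\infty)=0 .
\label{eom}
\end{equation}

We write $\langle f,g\rangle=\int d^4x\,\tr f^\dagger g$ and define
\begin{equation}
T=-\varepsilon\!\int\! d^4x\,\tr\chi_v,\qquad
J_\mu=\langle\phi_w,D_\mu\phi_v\rangle,\qquad
E_{wv}=\langle D_\mu\phi_w,D_\mu\phi_v\rangle+\varepsilon\langle\chi_w,\chi_v\rangle .
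\end{equation}
These quantities are real, because $A_\mu$ and $\phi_v$ are real combinations of the $\tau_\mu$. At large $x$ we have $\chi_v=O(x^{-3})$, and the part linear in $A$ is traceless. All the integrands thus fall as $x^{-6}$, and integration by parts leaves no surface terms. The number $T$ is independent of $v$ by rotational symmetry. It is the forward scattering amplitude, so that on shell
\begin{equation}
M^2=m^2+\frac n{N_c}T .
\end{equation}

The scalar density between the two waves is $\phi_w^\dagger\phi_v$. The current is $(p+p')_\mu\phi_w^\dagger\phi_v-i[\phi_w^\dagger D_\mu\phi_v-(D_\mu\phi_w)^\dagger\phi_v]$. Equation~(\ref{SV}) therefore reads
\begin{equation}
\mu\,(v-w)_\nu F_2=\frac{2n}{N_c}J_\nu .
\label{FJ}
\end{equation}
Taking the product of Eq.~(\ref{eom}) with $\phi_w$ gives $2\mu\,v\cdot J=T-E_{wv}$. Under $v\leftrightarrow w$ the vector $J$ changes sign and $E$ does not. Hence also $-2\mu\,w\cdot J=T-E_{wv}$, and $E_{vv}=T$. Contracting Eq.~(\ref{FJ}) with $\mu(v-w)$, we get
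\begin{equation}
(4\mu^2+Q^2)F_2=\frac{2n}{N_c}(T-E_{wv})
=\frac n{N_c}\left[\|D(\phi_v-\phi_w)\|^2+\varepsilon\|\phi_v-\phi_w\|^2\right].
\label{offshell}
\end{equation}

The limit $\varepsilon\to0$ is governed by the $x^{-3}$ tail of the instanton, whose Fourier transform is
\begin{equation}
A_\mu(k)\simeq-2\pi^2i\rho^2\,\frac{\hat k\bar\tau_\mu-k_\mu}{k^2}.
\label{tail}
\end{equation}
At small $k$ this gives $\chi_v(k)=O(|k|^{-1})/(k^2+2i\mu v\cdot k+\varepsilon)$, and repeated scattering is less singular. The first norm in Eq.~(\ref{offshell}) then has a finite limit, while the second term is $O(\sqrt\varepsilon)$. We arrive at
\begin{equation}
F_2(Q^2)=\frac{n}{N_c}\,\frac{\|D(\phi_v-\phi_w)\|^2}{m^2|v-w|^2},
\qquad Q^2=-m^2|v+w|^2 .
\label{main}
\end{equation}

Equation~(\ref{main}) is exact in $m\rho$. It is invariant under gauge transformations that tend to one at infinity. It applies directly for $-4m^2<Q^2\le0$ and by analytic continuation for spacelike photons. The norm could vanish only if $\phi_v=\phi_w$, but these functions have different singularities at small $k$. Thus $F_2>0$ on the whole interval, including the real photon point.

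Equation~(\ref{chiral}) has a further consequence. At vacuum angle $\theta$ the two species have weights $\frac n2e^{\pm i\theta}$, so the electric dipole form factor obeys $|F_3/F_2|=|\tan\theta|$. For an ideal instanton gas this extends the light-quark relation of Ref.~\cite{LZ} to every quark mass.

\section{The magnetic moment at arbitrary quark mass}

The real photon corresponds to $w=-v$. We write $\phi_{\pm v}=\phi_e\pm\phi_o$, a symmetrization known from the theory of diffusion with drift \cite{FP}. With $H=-D^2+\varepsilon$, Eq.~(\ref{eom}) becomes
\begin{equation}
H\phi_o=-2\mu\,v\cdot D\phi_e,\qquad
-D^2\phi_e+\varepsilon(\phi_e-1)+2\mu\,v\cdot D\phi_o=0 .
\end{equation}
After $\phi_o$ is eliminated, the second equation says that $\phi_e$ minimizes the convex functional
\begin{equation}
W[f]=\|Df\|^2+\varepsilon\|f-1\|^2+4\mu^2\langle v\cdot Df,\,H^{-1}v\cdot Df\rangle .
\end{equation}
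At the minimum the last term equals $\langle\phi_o,H\phi_o\rangle$, and so $\min W=\frac12(E_{vv}+E_{-v,-v})=T$.

At fixed $\varepsilon$, $T$ is thus a minimum of functions linear in $\mu^2$. It is therefore concave in $\mu^2$, with derivative $\langle\phi_o,H\phi_o\rangle/\mu^2$. By Eq.~(\ref{offshell}) this derivative is $N_cF_2(0)/n$. Concavity survives the limit $\varepsilon\to0$ and allows the limit to be exchanged with the derivative. Hence
\begin{equation}
F_2(0)=\frac{dM^2}{dm^2}-1,\qquad
\frac{dF_2(0)}{dm}\le0,\qquad
0<F_2(0)\le\frac{M^2-m^2}{m^2},
\label{gfactor}
\end{equation}
where $n$ and $\rho$ are held fixed. The upper bound follows from concavity and $T\ge0$. In terms of the gyromagnetic ratio, the first relation is $g=2\,dM^2/dm^2$.

For $m\rho\to\infty$ the shift $M-m$ tends to the static value $\Delta M=16\pi i_0n\rho^3/N_c$, with $i_0\approx0.55$ \cite{DPP}. The derivative of a concave function lies between its left and right difference quotients, so the relation $M^2-m^2\simeq2m\Delta M$ may be differentiated:
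\begin{equation}
F_2(0)\simeq\frac{\Delta M}{m},\qquad m\rho\gg1 .
\label{heavy}
\end{equation}
This agrees with the heavy-quark expansion, in which the magnetic moment remains $e_q/2m$ while the mass is shifted.

\section{The large $Q^2$ behavior of the form factor}

We now take $m\rho\ll1$. For $Q\sim1/\rho$ the mass can be set to zero, and Eq.~(\ref{eom}) becomes $(D^2+2ip\cdot D)\phi_p=0$ with $p^2=0$. Its solution is the residue of the known massless propagator \cite{BCCL,MRS},
\begin{equation}
\phi_p=h\left[\bar x+\frac{i\rho^2}2\,\bar p\,g(p\cdot x)\right],\qquad
h=\frac{\hat x}{|x|\sqrt Y},\qquad g(s)=\int_0^1dt\,e^{-its}.
\label{massless}
\end{equation}
Using $D_\mu h=-h\bar\tau_\mu\hat x/Y$ and writing $\dot g=dg/ds$, we find
\begin{equation}
D_\mu\phi_p=\rho^2h\left[\frac{\bar\tau_\mu}{Y}\Big(1-\frac i2\hat x\bar p\,g\Big)+\frac i2p_\mu\bar p\,\dot g\right].
\end{equation}
This gives $D^2\phi_p=-2ip\cdot D\phi_p=-2i\rho^2h\bar p\,e^{-ipx}/Y$, which verifies the solution. At $p=0$ it gives $T=\int d^4x\,8\rho^4/Y^3=4\pi^2\rho^2$.

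We use the first equality in Eq.~(\ref{offshell}), continued in the momenta. As in \cite{MRS}, the Fourier integrals are done for real momenta and then continued to $p^2=p'^2=0$, $p\cdot p'=-Q^2/2$. The products of unlike terms of $D_\mu\phi$ vanish because $\hat p\bar p=0$. With $g_1=g(p\cdot x)$ and $g_2=g(p'\cdot x)$, the rest is
\begin{equation}
E=\rho^4\!\int\! d^4x\left[\frac{4(e^{-ipx}+e^{ip'x})}{Y^3}
-\frac{Q^2x^2}{Y^3}\,g_1g_2^*+\frac{Q^4}{8Y}\,\dot g_1\dot g_2^*\right].
\end{equation}
The Fourier transforms of $Y^{-1}$, $Y^{-2}$ and $\rho^2Y^{-3}$ at momentum $l$ are $4\pi^2yK_1(y)/l^2$, $2\pi^2K_0(y)$ and $\pi^2yK_1(y)/2$, where $y=\rho|l|$. The first term of $E$ thus equals $T$. In the other two, $l=t'p'-tp$ and $y=\rho Q\sqrt{tt'}$. Since $2K_0-yK_1=2\partial_t(tK_0)$, we obtain
\begin{equation}
F_2=2\kappa\int_0^1\!dt\int_0^1\!dt'\,[2K_0(y)-yK_1(y)]
=8\kappa\,\frac{1-\rho QK_1(\rho Q)}{(\rho Q)^2},\qquad Q\gg m .
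\label{hard}
\end{equation}

This function is known from the zero-mode calculations \cite{K03,OS,QZ}, and it serves here as a check of Eq.~(\ref{offshell}). Its modulus coincides with Eq.~(12) of Ref.~\cite{K03} for $n=2n_I$ and $N_c=3$, but its sign is opposite. The next section joins it to the region where positivity is manifest. We do not reproduce the function in Eq.~(F8) of Ref.~\cite{LZ}, which was obtained with another on-shell reduction.

\section{The low $Q^2$ behavior of the form factor}

For $Q\sim m\ll1/\rho$ we evaluate Eq.~(\ref{main}) by matching two regions. At $|x|\ll1/m$ the solution is Eq.~(\ref{massless}) expanded to first order in $p=imv$, an order at which $p^2$ does not enter. Thus
\begin{equation}
\phi_v-\phi_w\simeq-\tfrac12m\rho^2\,h\,(\bar v-\bar w).
\label{inner}
\end{equation}
At $|x|\gg\rho$, Eq.~(\ref{eom}) can be linearized:
\begin{equation}
(-\partial^2+2mv\cdot\partial)\chi_v=-2mv\cdot A-2\pi^2\rho^2\delta^4(x).
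\end{equation}
The point source reproduces the tail $-\rho^2/2x^2$ of the zeroth-order solution $|x|/\sqrt Y$. With Eq.~(\ref{tail}) we get
\begin{equation}
\chi_v(k)\simeq-\frac{2\pi^2\rho^2}{k^2}\left[1-\frac{2im\,\hat k\bar v}{d_v}\right],
\qquad d_v=k^2+2imv\cdot k .
\label{outer}
\end{equation}
The two forms agree in the overlap, where $h\simeq\hat x/x^2$ has the transform $-8\pi^2i\hat k/k^4$.

To calculate the norm in momentum space, we replace $D$ by $\partial$ and $h$ by $h_1=\hat x/Y$, which has the same tail. The correction for this replacement is a convergent integral over the core,
\begin{equation}
\int d^4x\,\tr\left(|Dh|^2-|\partial h_1|^2\right)=-\int d^4x\,\frac{8\rho^4}{Y^4}=-\frac{4\pi^2}3 .
\label{core}
\end{equation}
We then split the momentum integral at a scale $\Lambda$ with $m\ll\Lambda\ll1/\rho$. The transform of $h_1$ is $-4\pi^2i\rho^2K_2(\rho|k|)\hat k/k^2$, so the part of $\|\partial h_1\|^2$ above $\Lambda$ is
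\begin{equation}
4\pi^2\int_{\rho\Lambda}^\infty dy\,y^3K_2^2(y)\simeq
8\pi^2\left[\ln\frac4{\rho^2\Lambda^2}-2\gamma_E+\frac16\right].
\label{above}
\end{equation}
The constant follows by expanding $\int_0^\infty dy\,y^{s-1}K_2^2=2^{s-3}\Gamma^2(\frac s2)\Gamma(\frac s2+2)\Gamma(\frac s2-2)/\Gamma(s)$ about $s=4$. By Eqs.~(\ref{main}) and (\ref{inner}), the sum of (\ref{core}) and (\ref{above}) enters $F_2$ with the factor $\kappa/4\pi^2$:
\begin{equation}
F_2^{>}=2\kappa\left[\ln\frac4{\rho^2\Lambda^2}-2\gamma_E\right].
\end{equation}

Below $\Lambda$ we use Eq.~(\ref{outer}). Put $Q^2=4m^2\sinh^2(\eta/2)$, so that $c=v\cdot w=-\cosh\eta$. One Feynman parameter gives
\begin{align}
B(c)\equiv\int_{|k|<\Lambda}\frac{d^4k}{\pi^2\,d_vd_w^*}
&\simeq\ln\Lambda^2-1-\int_0^1dx\,\ln[m^2+x(1-x)Q^2]\notag\\
&=\ln\frac{\Lambda^2}{m^2}+1-\eta\coth\frac\eta2 .
\end{align}
The last term vanishes at $c=1$, where $\eta=i\pi$. Therefore
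\begin{equation}
F_2^{<}=\frac{\kappa}{1-c}\int_{|k|<\Lambda}\frac{d^4k}{\pi^2}\left|\frac v{d_v}-\frac w{d_w}\right|^2
=2\kappa\,\frac{B(1)-cB(c)}{1-c}
=2\kappa\left[\ln\frac{\Lambda^2}{m^2}+1-\eta\coth\eta\right].
\end{equation}
The scale $\Lambda$ cancels in the sum, and
\begin{equation}
F_2=2\kappa\left[\ln\frac4{m^2\rho^2}-2\gamma_E+1-\eta\coth\eta\right],\qquad Q\ll1/\rho .
\label{soft}
\end{equation}

For $m\ll Q\ll1/\rho$, Eqs.~(\ref{hard}) and (\ref{soft}) both reduce to $2\kappa[\ln(4/\rho^2Q^2)-2\gamma_E+1]$. The constant was calculated separately in the two cases, so this is a check of both. They combine into one formula, valid at leading order in $m\rho$ from $Q=0$ to any fixed $\rho Q$:
\begin{equation}
F_2=2\kappa\,\Phi(Q,m),\qquad
\Phi(Q,m)=\frac{4[1-\rho QK_1(\rho Q)]}{(\rho Q)^2}+\ln\frac{Q^2}{m^2}-\eta\coth\eta .
\label{light}
\end{equation}

\section{The form factor of the constituent quark}

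For light quarks the first-order shift is $M^2-m^2=4\kappa/\rho^2$. The expansion in $n$ thus requires $\kappa\ll(m\rho)^2$, which fails for $u$ and $d$ quarks. At large $N_c$ and fixed $n/N_c$, the planar diagrams for the averaged propagator $S$ are summed by Pobylitsa's equation \cite{Pob},
\begin{equation}
S^{-1}=\slashed\partial+m+\Sigma,\qquad
\Sigma=\frac n{2N_c}\sum_{I,\bar I}\int d^4z\,\tr t,\qquad
t=(\slashed A^{-1}+S)^{-1},
\end{equation}
where $z$ is the instanton position. The photon is colorless, so the same equation holds in a photon field. Differentiation with respect to that field gives a vertex that obeys the Ward identity:
\begin{equation}
\Gamma_\mu=\gamma_\mu+\frac n{2N_c}\sum_{I,\bar I}\int d^4z\,\tr\,[\,t\,S\,\Gamma_\mu S\,t\,].
\label{ladder}
\end{equation}
We solve it at leading order in $M\rho$ by separating hard loop momenta, of order $1/\rho$, from soft ones, of order $M$.

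The operator $\slashed A^{-1}+\slashed\partial^{-1}$ annihilates the localized vector $\varphi=\slashed\partial\psi_0=-\slashed A\psi_0$, where $\psi_0$ is the normalized zero mode. Degenerate perturbation theory in $S-\slashed\partial^{-1}$ gives
\begin{equation}
t=\frac{|\varphi\rangle\langle\varphi|}{m^*}+t',\qquad m^*\simeq\langle\psi_0|m+\Sigma|\psi_0\rangle .
\end{equation}
We include the small corrections to $\varphi$ in the first, or pole, term. As $M\rho\to0$, the remainder $t'$ then conserves chirality and is independent of $\Sigma$. At soft momenta it reduces to the Born term of the tail (\ref{tail}). The pole term gives the usual dynamical mass \cite{DP,Pob}, whose value at soft momenta is
\begin{equation}
M_d=\frac{2\kappa}{\rho^2m^*},\qquad M=m+M_d .
\label{gap}
\end{equation}
In particular $m^*$ is of order $M$, and $\kappa$ is of order $(M\rho)^2$ in the chiral limit.

The kernel of Eq.~(\ref{ladder}) has three parts. The part with two pole terms is of order one, but it contains $\langle\varphi|S\Gamma_\mu S|\varphi\rangle$. The vector $\varphi$ and its corrections are invariant under rotations about $z$ combined with color rotations. This matrix element is therefore proportional to $q_\mu$ and does not couple to a transverse photon.

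The other two parts are needed only once. At hard momenta the part with one pole term is of order $M\rho$ and flips chirality, while the part with none is of order $\kappa$ and conserves it. A hard vertex of order $(M\rho)^j$ contributes to $F_2$ at order $(M\rho)^{j+1}$ if it flips chirality, and at order $(M\rho)^{j+2}$ if it does not. At soft momenta both terms of $t$ are of order $\rho^2/M$, so each soft loop costs a factor $\kappa$. Iterations thus begin at order $(M\rho)^4$, up to logarithms.

By the same counting, the part with no pole term contributes only through soft momenta. There Eq.~(\ref{tail}) gives
\begin{equation}
-\frac n{N_c}\tr A_\mu(k)A_\nu(-k)=\frac{8\pi^2\kappa}{k^2}\left(\delta_{\mu\nu}-\frac{k_\mu k_\nu}{k^2}\right).
\end{equation}
This is the known renormalization of the coupling by instanton dipoles \cite{CDG}. It acts as a Landau-gauge photon with $\alpha=2\pi\kappa$. The one-loop QED result $F_2=(\alpha/2\pi)\,\eta/\sinh\eta$ then gives
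\begin{equation}
F_2^{\rm tail}=\kappa\,\frac{\eta}{\sinh\eta},\qquad Q^2=4M^2\sinh^2\frac\eta2 .
\label{schw}
\end{equation}

The part with one pole term is proportional to $1/m^*$. Its propagators are massless in the hard region and have the constant mass $M$ in the soft region, so it has no other dependence on $\Sigma$. It is therefore $M/m^*$ times the same term in the first-order problem with current mass $M$, for which $m^*=M$. In that problem it equals Eq.~(\ref{light}) minus Eq.~(\ref{schw}). Using Eq.~(\ref{gap}), we obtain the complete leading-order form factor
\begin{equation}
F_2(Q^2)=MM_d\rho^2\left\{\frac{4[1-\rho QK_1(\rho Q)]}{(\rho Q)^2}
+\ln\frac{Q^2}{M^2}-\eta\coth\eta-\frac{\eta}{2\sinh\eta}\right\}
+\kappa\,\frac{\eta}{\sinh\eta}.
\label{constituent}
\end{equation}
The corrections are of order $(M\rho)^4$ times logarithms. For $m\gg M_d$ this reduces to Eq.~(\ref{light}). In the chiral limit $M_d=M$, and the magnetic moment is
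\begin{equation}
F_2(0)=(M\rho)^2\left[\ln\frac4{(M\rho)^2}-2\gamma_E-\frac12\right]+\frac{\pi^2n\rho^4}{N_c}.
\label{moment}
\end{equation}
At large $\rho Q$ the same leading-order term behaves as $4M^2/Q^2$.

There is an independent check of the term with one pole. In the soft region it consists of the diagrams of Ref.~\cite{ZRKZ} with a pointlike vertex. In Eq.~(12) of that paper, send the Gaussian cutoff to infinity, put $v_1=sx$ and $v_2=s(1-x)$, and integrate over $\alpha$ and $s$. With $\Delta_x=M^2+x(1-x)Q^2$, the result is $e_q(M\rho)^2$ times
\begin{equation}
\text{const}+\int_0^1dx\left[\frac{M^2}{2\Delta_x}-\ln\Delta_x\right]
=\text{const}'-\eta\coth\eta-\frac\eta{2\sinh\eta}.
\end{equation}
This is the $Q^2$ dependence of the braces in Eq.~(\ref{constituent}) at $Q\ll1/\rho$. The coefficient of $\ln M$ also agrees.

The effective vertex does not reproduce the parts that depend on the instanton core. It gives $\ln[2/(M\rho)^2]-\gamma_E-\frac14$ in place of the bracket in Eq.~(\ref{moment}), and $8\ln2-2\approx3.55$ in place of the large-$Q^2$ coefficient $4$. It also omits the term (\ref{schw}), which is of the same order in the packing fraction and in $N_c$.

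\section{Numerical estimates}

We insert the standard values $N_c=3$, $n\rho^4=1/81$, $1/\rho=600$~MeV and $M\approx350$~MeV \cite{SS,DP} in the formulas above. Then $\kappa\approx0.041$, and Eq.~(\ref{moment}) gives
\begin{equation}
F_2(0)\approx0.276+0.041\approx0.32 ,
\end{equation}
or $e_uF_2(0)\approx0.21$. The leading term of Ref.~\cite{ZRKZ} has almost the same value, because two errors nearly cancel. The Gaussian vertex overestimates the first term by $0.046$, and the tail term $0.041$ is missing.

The full result of Ref.~\cite{ZRKZ}, $e_uF_2(0)=0.33$, also contains some of the terms of order $(M\rho)^4$ and higher. We have not calculated that order. The difference suggests that it is sizable at $M\rho\approx0.6$, so our number is only a leading-order estimate.

For heavy quarks the same parameters give $\Delta M\approx70$~MeV. Equation~(\ref{heavy}) then gives $F_2(0)\approx0.05$ for $m_c=1.35$~GeV and $0.015$ for $m_b=4.7$~GeV.

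\section{Conclusion}

At first order in the instanton density, the Pauli form factor of a quark of any mass is given exactly by Eq.~(\ref{main}). The induced anomalous moment $F_2(0)$ is always positive and equals $dM^2/dm^2-1$. It falls monotonically from $2\kappa[\ln(4/m^2\rho^2)-2\gamma_E]$ for light quarks to $\Delta M/m$ for heavy ones. These results are linear in the density and can be averaged over a distribution of instanton sizes.

For the constituent quark, Eq.~(\ref{constituent}) is the complete leading term in the packing fraction at large $N_c$. It joins the real photon to the region of massless single-instanton calculations with no adjustable cutoff or profile. It can be used in studies of spin asymmetries such as \cite{OS,SIDIS}. A precise value for $u$ and $d$ quarks will also require the next order in $(M\rho)^2$, pion loops and perturbative gluons.

\begin{thebibliography}{99}
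\bibitem{CLR} L.~Chang, Y.-X.~Liu and C.~D.~Roberts, Phys. Rev. Lett. {\bf 106}, 072001 (2011).
\bibitem{OS} D.~Ostrovsky and E.~Shuryak, Phys. Rev. D {\bf 71}, 014037 (2005).
\bibitem{SIDIS} N.~Kochelev {\it et al.}, arXiv:1709.09777.
\bibitem{SS} T.~Sch\"afer and E.~V.~Shuryak, Rev. Mod. Phys. {\bf 70}, 323 (1998).
\bibitem{DP} D.~Diakonov and V.~Petrov, Nucl. Phys. B {\bf 272}, 457 (1986); D.~Diakonov, Prog. Part. Nucl. Phys. {\bf 51}, 173 (2003).
\bibitem{BCCL} L.~S.~Brown, R.~D.~Carlitz, D.~B.~Creamer and C.~Lee, Phys. Rev. D {\bf 17}, 1583 (1978).
\bibitem{MRS} S.~Moch, A.~Ringwald and F.~Schrempp, Nucl. Phys. B {\bf 507}, 134 (1997).
\bibitem{K03} N.~I.~Kochelev, Phys. Lett. B {\bf 565}, 131 (2003), arXiv:hep-ph/0304171.
\bibitem{QZ} Y.~Qian and I.~Zahed, arXiv:1112.4552; Annals Phys. {\bf 374}, 314 (2016).
\bibitem{LZ} W.-Y.~Liu and I.~Zahed, arXiv:2501.11856.
\bibitem{Liu} W.-Y.~Liu, arXiv:2607.06060.
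\bibitem{ZRKZ} B.~Zhang, A.~Radzhabov, N.~Kochelev and P.~Zhang, arXiv:1703.04333.
\bibitem{K98} N.~I.~Kochelev, Phys. Lett. B {\bf 426}, 149 (1998).
\bibitem{tH} G.~'t~Hooft, Phys. Rev. D {\bf 14}, 3432 (1976).
\bibitem{FP} A.~Fannjiang and G.~Papanicolaou, SIAM J. Appl. Math. {\bf 54}, 333 (1994).
\bibitem{DPP} D.~Diakonov, V.~Petrov and P.~Pobylitsa, Phys. Lett. B {\bf 226}, 372 (1989).
\bibitem{Pob} P.~V.~Pobylitsa, Phys. Lett. B {\bf 226}, 387 (1989).
\bibitem{CDG} C.~G.~Callan, R.~Dashen and D.~J.~Gross, Phys. Rev. D {\bf 17}, 2717 (1978).
\end{thebibliography}

\end{document}
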